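# The growth of the strong giant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner found the asymptotic probability that the random digraph $D(n,p)$ has exactly one complex strong component, of a fixed excess $r$. We determine this probability for every $r\to\infty$ with $r=O(n)$, uniformly when $np$ is bounded away from zero and infinity. The size of the component can also be prescribed.

We deduce a local limit theorem for the size and excess of the largest strong component whenever $np=1+\varepsilon$, $\varepsilon^3n\to\infty$ and $\varepsilon=O(1)$. We also prove the conjecture of Pittel and Poole that the $(1,1)$-core is asymptotically Gaussian in the barely supercritical phase. Inside the critical window, we obtain an asymptotic formula for the upper tail of the largest strong component.

## 1. Introduction

In the random digraph $D(n,p)$, each of the $n(n-1)$ possible arcs is present independently with probability $p$. The *size* of a strong component is its number of vertices, and its *excess* is its number of arcs minus its size. A component of positive excess is *complex*. A digraph with no complex component is *elementary*. This paper follows a complex component from the point where its excess becomes large until its size is linear in $n$.

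### 1.1. Historical background

For undirected graphs this evolution is well understood. Janson, Knuth, Łuczak and Pittel [7] treated the critical window, and Pittel [13] found the tail of the largest component there. Stepanov [19] and Pittel and Wormald [16] proved Gaussian limit theorems above the window.

For digraphs, Karp [8] and Łuczak [9] located the transition at $np=1$. Łuczak and Seierstad [10] showed that the window is $np=1+\mu n^{-1/3}$, and that just above it the largest component has size about $4(np-1)^2n$. Goldschmidt and Stephenson [4] constructed the scaling limit for fixed $\mu$. Three further results are closest to ours.

* Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner [2, Theorems 7.4 and 7.6] computed the probability of having no complex component, or exactly one of excess $r$. There $r$ is fixed, and so is either $np$ or $\mu$.
* Pittel and Poole [15] proved a central limit theorem for the numbers of vertices and arcs of the giant strong component when $np$ tends to a constant larger than $1$. They worked with the *$(1,1)$-core*, the largest subdigraph in which all in- and out-degrees are positive. They conjectured that its parameters remain Gaussian for $np-1\gg n^{-1/3}$.
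* Coulson [1] showed that, in the window, a component of size above $xn^{1/3}$ has probability at most $\zeta\exp(-\eta x^{3/2}+\max(\mu,0)x)$ for large $n$, for some constants $\zeta,\eta>0$.

### 1.2. The analytic method

We start from Robinson's generating function [18], in the form developed in [2]. From [2] we also take the Airy approximation of its denominator and the positions of the first zeros. All the zeros of this denominator are real. In the spirit of Harper [5], we use this to read coefficients as point probabilities of sums of independent random variables. This gives estimates that are uniform in the size of a marked component.

The component itself is counted by a theorem of Pérez-Giménez and Wormald [12]; see also the independent work of Pittel [14]. Passing from such an enumeration to a local limit theorem is the strategy of [16] for undirected graphs.

### 1.3. Our results

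The main result is Theorem 5.1. It extends the formula of [2] for one complex component from fixed excess to all $r\to\infty$ with $r=O(n)$, uniformly below, inside and above the window. It also gives the probability for a prescribed size.

Let $L$ and $R$ be the size and excess of the largest strong component, with ties broken arbitrarily. Two questions illustrate the consequences.

*How does the giant fluctuate just after its birth?* Let $np=1+\varepsilon$ with $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, and let $\theta>0$ solve $\theta=1-e^{-np\theta}$. Then
$$
\left(\frac{L-n\theta^2}{\sqrt{\varepsilon n}},\ \frac{R-n\varepsilon\theta^2}{\sqrt{\varepsilon^3n}}\right)\Longrightarrow\mathcal N\left(0,\begin{pmatrix}40&60\\60&92\end{pmatrix}\right).\tag{1.1}
$$
Theorem 6.2 gives the individual point probabilities. It holds for constant $\varepsilon$ too, where it strengthens the theorem of [15] for $D(n,p)$. Theorem 6.4 proves the conjecture of [15].

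*How likely is a large component at the critical point?* If $p=1/n$, $x\to\infty$ and $x=o(n^{1/6})$, then
$$
\mathbb P(L\ge xn^{1/3})\sim\frac{2x^{-3/4}}{(4\sqrt6-9)\sqrt{6\pi}}\exp\left(-\Big(\frac{4\sqrt6}{9}-1\Big)x^{3/2}\right).
$$
Theorem 6.5 covers every fixed $\mu$. Finally, Corollary 6.6 shows that the limiting probability of excess $r$ in [2], as a function of $\mu$, becomes a Gaussian curve as $r\to\infty$.

**Structure of the paper.** Section 2 contains the exact formulas and the enumeration of strongly connected digraphs. Section 3 studies the denominator of the generating function, and Section 4 extracts coefficients. Section 5 proves the main theorem and Section 6 its consequences. Section 7 lists open problems.

## 2. The model and the symbolic method

Write
$$
q=1-p=e^{-h},\qquad w=p/q,\qquad \lambda=nh=np+O(1/n).
$$
Throughout, $n\to\infty$ and $\lambda$ stays in a compact subset of $(0,\infty)$. Statements concern arbitrary sequences of parameters, so they are uniform, and we may pass to subsequences in proofs.

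We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if also $b\lesssim a$. The letter $\gamma$ denotes a positive constant that may change. We put $\vartheta=y\,\mathrm d/\mathrm dy$ and $\omega(x)=x-1-\log x$.

For $r\ge1$, let $\mathcal E(k,r)$ be the event that $D(n,p)$ has exactly one complex component, and that this component has size $k$ and excess $r$. Put
$$
P(k,r)=\mathbb P(\mathcal E(k,r)),\qquad P(r)=\sum_kP(k,r).
$$
Let $S_{k,r}$ count the strongly connected labelled digraphs with $k$ vertices and $k+r$ arcs, and put $s_{k,r}=S_{k,r}w^r/k!$.

### 2.1. Exact expressions

With $w_0=p/(1-2p)$, define
$$
\phi(z)=\sum_{j\ge0}q^{\binom j2}\frac{(-z)^j}{j!},\qquad \Phi(y)=(1+w_0\vartheta)\,\phi(y/w_0),\qquad \Phi_k(y)=q^{\binom k2}y^k\Phi(q^ky).
$$
For a power series $f$, let $\langle f\rangle=n!\,w^nq^{\binom n2}[y^n]f$.

**Lemma 2.1.** We have $P(k,r)=s_{k,r}W_k$, where $W_k=\langle\Phi_k/\Phi^2\rangle$. If $C_\ell$ counts the strong components that are cycles of length $\ell\ge2$, then
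$$
\mathbb E\big[C_\ell\mathbf 1_{\mathcal E(k,r)}\big]=\frac{s_{k,r}}{\ell}\left\langle\frac{2\Phi_k\Phi_\ell}{\Phi^3}-\frac{\Phi_{k+\ell}}{\Phi^2}\right\rangle.\tag{2.1}
$$

*Proof.* Give weights to strongly connected digraphs, and let $S$ be their weighted exponential generating function, with $z$ marking vertices and $w$ marking arcs. Let the operator $\mathcal Q$ multiply the coefficient of $z^j$ by $q^{\binom j2}$. Robinson's formula [18], [2, Theorem 3.3 and Lemma 2.8] says that the expected product of the weights of the components of $D(n,p)$ is
$$
n!\,q^{\binom n2}[z^n]\frac1{\mathcal Q(e^{-S})}.
$$
Put $y=wz$. For single vertices and cycles, $e^{-S}=(1-y)e^{-y/w_0}$, and hence $\mathcal Q(y^ke^{-S})=\Phi_k$. Add $v_1s_{k,r}y^k+v_2y^\ell/\ell$ to $S$, and extract the coefficients of $v_1$ and $v_1v_2$. ∎

### 2.2. Enumeration of strongly connected digraphs

For real $k,r>0$, put $m=k+r$ and $c=m/k$. Define $\eta>0$ by $c=\eta/(1-e^{-\eta})$, and put $\tau=c-\eta=\eta/(e^\eta-1)$. Let
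$$
\Lambda(k,r)=m\log m-k\log k-r+2k\log(e^\eta-1)-2m\log\eta,\qquad \Lambda(k,0)=0,
$$
$$
\chi=\frac{(1-\tau)\,e^{-\eta^2/c-\eta^2/2}}{2\pi\sqrt c\,(1-\tau e^{-\eta})},\qquad A=\frac{c+\eta-1}{c(1-\tau)}.
$$
As $r/k\to0$, we have $\eta\sim2r/k$, $\chi\to1/(6\pi)$ and $A\to3$.

The expression for $\Lambda$ is stationary in $\eta$, and $\mathrm dc/\mathrm d\eta=c(1-\tau)/\eta$. Its partial derivatives are therefore
$$
\Lambda_k=\eta-\log\tau,\quad \Lambda_r=\log\frac m{\eta^2},\quad \Lambda_{kk}=-\frac{rA}{k^2},\quad \Lambda_{kr}=\frac Ak,\quad \Lambda_{rr}=-\frac{1+\tau}{m(1-\tau)}.\tag{2.2}
$$
Since $\tau$ decreases with $\eta$ and $\tau\ge1-\eta/2$, we have $c(1-\tau)\le\eta\le2(c-1)$. Thus
$$
\Lambda_{kk}\le-r/k^2,\qquad\Lambda_{rr}\le-1/(2r).\tag{2.3}
$$

**Lemma 2.2.**

(a) If $r\to\infty$ and $r=O(k)$, then $S_{k,r}/k!\sim\chi e^\Lambda/k$.

(b) For all $k\ge1$ and $r\ge0$, we have $S_{k,r}/k!\lesssim(1+r)e^\Lambda/k$. The factor $1+r$ can be dropped when $r=O(k)$.

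*Proof.* Pérez-Giménez and Wormald [12, Theorem 1.4] proved that, uniformly for $r\to\infty$ and $m=O(k\log k)$,
$$
S_{k,r}\sim\frac{(m-1)!\,(e^\eta-1)^{2k}}{2\pi(1+\eta-c)\eta^{2m}}\,e^{-c(1-e^{-\eta})^2-\eta^2/2}\,\frac{e^\eta(e^\eta-1-\eta)^2}{(e^{2\eta}-e^\eta-\eta)(e^\eta-1)}.
$$
Stirling's formula turns this into (a).

For fixed $r$ we have $e^\Lambda\asymp k^{3r}$, and the kernel decomposition [2, Lemma 3.12] gives $S_{k,r}/k!=O(k^{3r-1})$. Together with (a), this proves (b) for $r=O(k)$.

For $r>k$, label the arcs. Their heads and tails define two surjections from $[m]$ to $[k]$, so $S_{k,r}\le m!\,(e^\eta-1)^{2k}\eta^{-2m}$. Hence $S_{k,r}/k!\lesssim\sqrt{m/k}\,e^\Lambda\lesssim re^\Lambda/k$. ∎

## 3. Analysis of the deformed exponential

Let $T(y)=ye^{T(y)}$ and $U=T-T^2/2$ be the generating functions of rooted and unrooted trees. Recall that $\vartheta U=T$, that $\vartheta T=T/(1-T)$, and that $1-ey\asymp(1-T(y))^2$ on $[0,1/e]$.

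**Lemma 3.1.** There are real numbers $0<y_1\le y_2\le\cdots$ such that $\Phi(y)=\prod_j(1-y/y_j)$. Consequently $1/\Phi$, $-\log\Phi$ and $\Phi(q^ky)/\Phi(y)$ have nonnegative coefficients.

*Proof.* Both $\phi$ and $\Phi$ are entire of order zero. By a theorem of Laguerre, all zeros $z_j$ of $\phi$ are real and positive; see [17] and [2, Section 4.3]. We have
$$
\Phi(w_0z)=\phi(z)\Big(1+w_0\sum_j\frac z{z-z_j}\Big).
$$
For nonreal $z$, the summands have nonzero imaginary parts of the same sign, so $\Phi(w_0z)\ne0$. Also $\Phi>0$ on $(-\infty,0]$. Hadamard's theorem gives the product. The last assertion holds factor by factor. ∎

**Lemma 3.2.** Let $0<y<1/e$ and $t=T(y)$, and suppose that $h/(1-t)^3\to0$. Then
$$
\log\Phi(y)=-\frac{U(y)}h+t+\frac12\log(1-t)+O\Big(\frac h{(1-t)^3}\Big).
$$
Moreover, $-\vartheta^i\log\Phi(y)=\vartheta^iU(y)/h+O((1-t)^{-2i})$ for $i=1,2,3$.

*Proof.* The series $\phi(z)$ counts graphs with vertex weight $-z$ and edge weight $-p$, so its logarithm counts connected graphs. We use the identity of Mallows and Riordan [11], [3]:
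$$
\sum_{\Gamma\text{ connected on }[j]}s^{e(\Gamma)-j+1}=\sum_{\text{trees on }[j]}(1+s)^{a},
$$
where $e(\Gamma)$ is the number of edges and $a$ is the number of inversions of the tree. Since $0\le(1-p)^a-1+pa\le p^2\binom a2$, we obtain for $|x|<1/e$
$$
\log\phi(x/p)=-U(x)/p+V(x)-p\,\mathcal R(x).
$$
Here $V=-\frac12\log(1-T)-\frac T2-\frac{T^2}4$ counts connected unicyclic graphs. The coefficients of $\mathcal R$ lie between zero and those of the series $T^4(6-T)/(24(1-T)^3)$ of connected bicyclic graphs [7].

Take a complex $\zeta$ with $|\zeta|\le(y+1/e)/2$, and put $x=(1-2p)\zeta$. In this disc, $|1-T(\zeta)|\ge1-T(|\zeta|)\gtrsim1-t$. Taylor's formula and $1/p=1/h+1/2+O(h)$ give
$$
\log\phi(\zeta/w_0)=-\frac{U(\zeta)}h+T(\zeta)-\frac12\log(1-T(\zeta))+O\Big(\frac h{(1-t)^3}\Big),
$$
$$
1+w_0\vartheta\log\phi(\zeta/w_0)=1-T(\zeta)+O\Big(\frac h{(1-t)^2}+\frac{h^2}{(1-t)^5}\Big).
$$
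The last left-hand side is $\Phi(\zeta)/\phi(\zeta/w_0)$. This proves the first estimate throughout the disc. The others follow from Cauchy's inequalities on a circle of radius $\asymp(1-t)^2$ around $y$. ∎

Near $1/e$ we rely on [2]. Let $0>a_1'>a_2'>\cdots$ be the zeros of $\operatorname{Ai}'$, and put
$$
B(s)=-2^{2/3}\sqrt{2\pi}\operatorname{Ai}'(2^{1/3}s),\qquad\beta_j=-2^{-1/3}a_j'.
$$

**Lemma 3.3** ([2, Corollaries 4.10(c) and 4.16]). Locally uniformly in $s\in\mathbb C$,
$$
\Phi\big(e^{-1-sh^{2/3}}\big)=h^{1/6}\exp\Big(1-\frac1{2h}+sh^{-1/3}\Big)\big(B(s)+o(1)\big).
$$
For fixed $j$, we have $\log(ey_j)=\beta_jh^{2/3}+\frac76h+O(h^{4/3})$.

In the notation of [2], $\Phi(y)=\widetilde\phi_1(y/w,w;\exp)$. We have only substituted $1/w=1/h-1/2+O(h)$ in their statements.

## 4. Analysis of the coefficients

### 4.1. The saddle point

Put $\kappa=kh$ and $N=n-k$. For $0\le\kappa<\lambda$, define
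$$
G(\kappa,y)=\lambda\log\lambda-\lambda-\frac{\lambda^2+\kappa^2}2+2U(y)-U(ye^{-\kappa})-(\lambda-\kappa)\log y.
$$
Let $G(\kappa)$ be its minimum over $0<y\le1/e$, attained at $y_*$. Set
$$
t=T(y_*),\qquad u=T(y_*e^{-\kappa}),\qquad\Delta=2t-u-tu,
$$
$$
\bar u=T(e^{-1-\kappa}),\qquad d=\lambda-\kappa-2+\bar u,\qquad\nu=dh^{-1/3}.
$$
We consider $k\le(1-\gamma)n$ in one of two regimes:

* **(I)** $\nu\to-\infty$;
* **(II)** $\nu$ is bounded below and $k/n^{1/3}\to\infty$.

**Lemma 4.1.**

(a) If $d\ge0$, then $t=1$. If $d<0$, then
$$
2t-u=\lambda-\kappa,\qquad u=te^{t-\lambda},\qquad 1-t\le-d\le2(1-t).
$$
In both cases, $0\le\bar u-u\le1-t$.

(b) $G'(\kappa)=\log u$ and $G''(\kappa)=-(1+t)/\Delta$.

(c) If $k\le(1-\gamma)n$, then $t,u\asymp1$, $\Delta\asymp1-u$ and $\kappa=\omega(u)-\omega(t)\asymp(t-u)(1-u)$.

(d) In either regime, $(1-u)h^{-1/3}\to\infty$. A change of $O(\sqrt{h(1-u)})$ in $\kappa\ge0$ preserves the regime and changes $t$ and $u$ by $o(h^{1/3})$. In regime (II) it changes $\nu$ by $o(1)$.

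*Proof.* The function $\vartheta G(\kappa,y)=2T(y)-T(ye^{-\kappa})-(\lambda-\kappa)$ increases from $\kappa-\lambda$ to $-d$. This locates $y_*$. The identity $ue^{-u}=te^{-t-\kappa}$ gives the formulas for $u$ and $\kappa$. Since $T(y)-T(ye^{-\kappa})$ is nondecreasing, $\bar u-u\le1-t$. For $d<0$ we have $-d=2(1-t)-(\bar u-u)$, which completes (a).

Differentiation gives $G'=-\kappa+u+\log y_*=\log u$. It also gives $\mathrm dt/\mathrm d\kappa=-t/\Delta$ for $d<0$, and $\mathrm du/\mathrm d\kappa=-u(1+t)/\Delta$ in both cases. This proves (b).

For (c), use $t\ge\min(1,(\lambda-\kappa)/2)$, $u\ge y_*e^{-\kappa}$ and $t(1-u)\le\Delta\le2(1-u)$.

The first claim of (d) follows from (a) in regime (I), and from (c) in regime (II). The derivatives of $t$ and $u$ are $O(1/(1-u))$. Hence $(1-u)^2$ changes by $O(\sqrt{h(1-u)})=o((1-u)^2)$, and $t,u$ change by $O(\sqrt{h/(1-u)})=o(h^{1/3})$. Finally, the derivative of $d$ is $-1/(1-\bar u)$, and $1-\bar u\sim1-u$ in regime (II). ∎

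### 4.2. Coefficient extraction

Define
$$
\psi(\nu)=\frac{2^{-4/3}}{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{\nu s}}{\operatorname{Ai}'(2^{1/3}s)^2}\,\mathrm ds.
$$
This function is entire, because $|\operatorname{Ai}'(ix)|\gtrsim e^{\gamma|x|^{3/2}}$ for real $x$. Put
$$
\mathcal A=\begin{cases}\dfrac{\sqrt\lambda\,(1-u)}{\sqrt{(1-t)\Delta}}&\text{in regime (I)},\\[3mm] \sqrt{\dfrac{\lambda(1-u)}{2\pi}}\;h^{-1/6}\,\psi(\nu)\exp\Big(-\dfrac d6+\dfrac{\max(0,-\nu)^3}{24}\Big)&\text{in regime (II)}.\end{cases}
$$

**Proposition 4.2.** In either regime,
$$
W_k\sim\mathcal A\,e^{3\kappa/2+G(\kappa)/h}.
$$
The change of $\kappa$ in Lemma 4.1(d) multiplies $\mathcal A$ and $G''$ by $1+o(1)$.

*Proof.* Let $H(y)=\Phi(q^ky)/\Phi(y)^2$. Stirling's formula and $w=he^{h/2+O(h^2)}$ give
$$
W_k\sim\sqrt{\frac{2\pi\lambda}h}\exp\Big(\lambda+\frac\kappa2+\frac{\lambda\log\lambda-\lambda-(\lambda^2+\kappa^2)/2}h\Big)\,[y^N]H.\tag{4.1}
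$$

**Regime (I).** Here $h/(1-t)^3\to0$. Let $X$ have probability generating function $H(y_*\zeta)/H(y_*)$, so that
$$
[y^N]H=H(y_*)\,y_*^{-N}\,\mathbb P(X=N).
$$
By Lemma 3.2, $X$ has variance
$$
\sigma^2\sim\frac{\Delta}{h(1-t)(1-u)}\asymp\frac1{h(1-t)}.
$$
Its mean is $N+O((1-t)^{-2})=N+o(\sigma)$, and its third cumulant is $O(h^{-1}(1-t)^{-3})=o(\sigma^3)$. The series $\log H$ has nonnegative coefficients, so this cumulant bounds the third derivative of $\log\mathbb Ee^{i\varphi X}$ for all real $\varphi$. Hence $\mathbb Ee^{is(X-N)/\sigma}\to e^{-s^2/2}$.

By Lemma 3.1, $X$ has an independent summand $Y$ with generating function $\Phi(y_*)/\Phi(y_*\zeta)$. In turn, $Y$ is a sum of independent geometric variables with ratios $y_*/y_j$. Their variances $v_j$ sum to $\sigma_0^2\sim t/(h(1-t))\asymp\sigma^2$. As $y_1>1/e$, we have $v_j\lesssim(1-t)^{-4}$, so eventually every $v_j$ is at most $\sigma_0^2/4$. Concavity of the logarithm then gives
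$$
|\mathbb Ee^{i\varphi X}|\le|\mathbb Ee^{i\varphi Y}|=\prod_j\Big(1+4v_j\sin^2\frac\varphi2\Big)^{-1/2}\le\Big(1+\sigma_0^2\sin^2\frac\varphi2\Big)^{-2}.
$$
By Fourier inversion and dominated convergence,
$$
\mathbb P(X=N)\sim\frac1{\sqrt{2\pi}\,\sigma},\qquad\max_j\mathbb P(Y=j)\lesssim\frac1\sigma.\tag{4.2}
$$
Lemma 3.2 also gives
$$
H(y_*)\sim e^{u-2t}\frac{\sqrt{1-u}}{1-t}\exp\Big(\frac{2U(y_*)-U(y_*e^{-\kappa})}h\Big).
$$
Substitute these estimates in (4.1) and use $2t-u=\lambda-\kappa$.

**Regime (II).** Write $\beta=\beta_1$ and $\delta=\log(ey_1)$. We remove the dominant double pole by setting
$$
K(y)=\Big(1-\frac y{y_1}\Big)^2H(y)=\frac{1-q^ky/y_1}{1-y/y_2}\,\prod_{j\ge2}\frac{1-q^ky/y_j}{1-y/y_j}\,\prod_{j\ge3}\frac1{1-y/y_j}.
$$
Since $\kappa h^{-2/3}\to\infty$, Lemma 3.3 gives $q^k/y_1\le1/y_2$. So $K$ has nonnegative coefficients and converges for $|y|<y_2$. If $Z$ has generating function $K(y_1\zeta)/K(y_1)$, then
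$$
[y^N]H=y_1^{-N}K(y_1)\,\mathbb E(N+1-Z)_+.
$$

Fix a real $s>\beta-\beta_2$. Apply Lemma 3.2 to the numerator of $H$ and Lemma 3.3 to its denominator. In the numerator, the quadratic Taylor remainder of $U/h$ around $e^{-1-\kappa}$ is $O(h^{1/3}/(1-\bar u))=o(1)$. We obtain
$$
K\big(y_1e^{-sh^{2/3}}\big)\sim h\,e^{1/h-2}\,\Phi(e^{-1-\kappa})\,e^{(2-\bar u)(\delta-sh^{2/3})/h}\Big(\frac s{B(s-\beta)}\Big)^2.\tag{4.3}
$$
This holds at $s=0$ too, with the limiting value of the last factor, because locally uniform convergence implies convergence of derivatives.

Put $Z_h=h^{2/3}(Z-(2-\bar u)/h)$. By (4.3),
$$
\mathbb Ee^{-sZ_h}\longrightarrow\Big(\frac{sB'(-\beta)}{B(s-\beta)}\Big)^2
$$
on a half-line containing $0$ in its interior. Thus $Z_h$ converges in distribution to a variable $Z_\infty$ with this transform, and it is uniformly integrable. It follows that $\mathbb E(x-Z_h)_+$ converges to $g(x)=\mathbb E(x-Z_\infty)_+$ uniformly in $x\in\mathbb R$.

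The formula $x_+=\frac1{2\pi i}\int_{\beta-i\infty}^{\beta+i\infty}e^{sx}s^{-2}\,\mathrm ds$ gives
$$
g(x)=B'(-\beta)^2e^{\beta x}\psi(x)/(2\pi).
$$
The function $g$ is analytic, nonnegative and nondecreasing, and $g(x)\sim x$ as $x\to\infty$. It is therefore positive everywhere, and
$$
[y^N]H\sim y_1^{-N}K(y_1)h^{-2/3}g(\nu),\qquad g(\nu)\asymp\max(1,\nu).\tag{4.4}
$$
We have $\delta d/h=\beta\nu+7d/6+o(1)$. Combining (4.1), (4.3), (4.4) and Lemma 3.2 yields
$$
W_k\sim\sqrt{\frac{\lambda(1-\bar u)}{2\pi}}\,h^{-1/6}\psi(\nu)\,e^{3\kappa/2-d/6+G(\kappa,1/e)/h}.
$$
This is the claim when $\nu\ge0$. When $\nu<0$, we have $1-\bar u\sim1-u$ and $\log(ey_*)=O(h^{2/3})$. For bounded $s\ge0$, the singular expansion of $U$ gives
$$
G\big(\kappa,e^{-1-sh^{2/3}}\big)=G(\kappa,1/e)+h\Big(\nu s+\frac{4\sqrt2}3s^{3/2}+o(1)\Big).
$$
The minimum of the bracket is $-|\nu|^3/24+o(1)$, as required.

The last assertion follows from Lemma 4.1(d). For the factor $\psi(\nu)$, use that $g$ is $1$-Lipschitz and that $g(\nu)\gtrsim1$. ∎

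To sum over sizes, we need a comparison that loses only a constant factor.

**Lemma 4.3.** Let $k$ be in either regime, and evaluate $t,u$ at $k$. Uniformly for $0\le j\le n$,
$$
W_j\lesssim W_k\exp\Big((j-k)\log u+O\Big(\frac{h^{2/3}|j-k|}{1-u}\Big)\Big).\tag{4.5}
$$
In regime (I) we also have, uniformly for $\ell\ge0$,
$$
\langle\Phi_k\Phi_\ell/\Phi^3\rangle\lesssim W_k\,e^{-\ell(1-t)/2}.\tag{4.6}
$$

*Proof.* For $0<y_0<y_1$, let $M_0$ be the largest point mass of the law with generating function $\Phi(y_0)/\Phi(y_0\zeta)$. We choose $y_0$ so that
$$
M_0\,y_0^{-N}H(y_0)\lesssim[y^N]H.
$$
In regime (I), take $y_0=y_*$ and use (4.2). In regime (II), take $y_0=y_1e^{-sh^{2/3}}$ with $s=1/\max(1,\nu)$. The first geometric summand gives $M_0\le1-y_0/y_1$. The left side is then
$$
\lesssim y_1^{-N}K(y_1)\,\frac{e^{s\nu}\,\mathbb Ee^{-sZ_h}}{sh^{2/3}},
$$
and (4.4) applies.

For any series $\Xi$ with nonnegative coefficients, $[y^n](\Xi/\Phi)\le M_0\,y_0^{-n}\Xi(y_0)/\Phi(y_0)$. Therefore
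$$
\langle\Xi/\Phi\rangle\lesssim W_k\,\Xi(y_0)\Phi(y_0)/\Phi_k(y_0).
$$
Take $\Xi=\Phi_j/\Phi$ for (4.5), and $\Xi=\Phi_k\Phi_\ell/\Phi^2$ for (4.6).

By Lemma 3.1, $\log\Phi_j(y_0)$ is concave in the real variable $j\ge0$. With $\xi=q^jy_0$, its derivative is
$$
\frac h2+\log\xi-h\,\vartheta\log\Phi(\xi)=\log T(\xi)+O\Big(\frac h{(1-T(\xi))^2}\Big)
$$
wherever Lemma 3.2 applies. At $j=k$ this equals $\log u+O(h^{2/3}/(1-u))$, since $y_0/y_*=1+O(h^{2/3})$. At $j=0$, in regime (I), it is at most $-(1-t)/2$. The tangent lines at these two points give the two bounds. ∎

## 5. Asymptotics of digraphs with one complex component

Put
$$
F(k,r)=\Lambda(k,r)+r\log h+G(kh)/h.
$$
The quantities $\Lambda,\chi,A,\eta,\tau$ were defined in Section 2.2, and $G,t,u,\Delta,\mathcal A$ in Section 4.

**Theorem 5.1.** Let $np$ stay in a compact subset of $(0,\infty)$.

(a) Let $k\le(1-\gamma)n$ be in regime (I) or (II). Then, uniformly for all $r\ge1$,
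$$
P(k,r)=(1+o(1))\,s_{k,r}\,\mathcal A\,e^{3\kappa/2+G(\kappa)/h}.
$$
In particular, if $r\to\infty$ and $r=O(k)$, then
$$
P(k,r)\sim\frac{\chi\,\mathcal A}k\,e^{(3k+r)h/2}\,e^{F(k,r)}.\tag{5.1}
$$

(b) Let $r\to\infty$ with $r=O(n)$. The equation $u=\tau e^{-\eta}$ has a unique solution $k_0\in(0,n)$. Put $k_1=\lfloor k_0\rfloor$ and
$$
\varsigma=\Big(\frac{rA}{k^2}+\frac{h(1+t)}\Delta\Big)^{-1/2}\bigg|_{k=k_0}.
$$
The probability that $D(n,p)$ has exactly one complex component, and that its excess is $r$, satisfies
$$
P(r)\sim\sqrt{2\pi}\,\varsigma\,P(k_1,r).
$$
Here $P(k_1,r)$ is given by (5.1): regime (I) holds along subsequences with $\nu\to-\infty$, and regime (II) along those with $\nu$ bounded below. Conditionally on this event, the size of the component is asymptotically normal with centre $k_0$ and scale $\varsigma$.

*Proof.* Part (a) follows from Lemma 2.1, Proposition 4.2 and Lemma 2.2(a). We prove (b).

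**Location of the maximum.** By (2.2) and Lemma 4.1(b), $F_k=\eta-\log\tau+\log u$. This decreases strictly from $+\infty$ to $-\infty$ on $(0,n)$. So $k_0$ exists and is unique, and $F_{kk}(k_0,r)=-\varsigma^{-2}$.

If $k_0\le n/2$, then $u\asymp1$, so $\eta$ is bounded. If $k_0>n/2$, then $\eta$ is bounded because $r=O(n)$. In that case $u\asymp1$ again, and $\lambda-\kappa\ge2t-u\ge u$. Thus in both cases $k_0\le(1-\gamma)n$ and $r=O(k_0)$. Lemma 4.1(c) now gives
$$
1-u\asymp\eta\asymp\frac r{k_0},\qquad\kappa\lesssim(1-u)^2,\qquad r\lesssim\frac{(1-u)^3}h.\tag{5.2}
$$
In particular $(1-u)h^{-1/3}\to\infty$. If $\nu$ is bounded below, then $1-t=O(h^{1/3})$, so $\kappa\asymp(1-u)^2$ and $k_0/n^{1/3}\to\infty$. This proves the assertion about regimes.

**Central part.** By (5.2), $\varsigma\asymp k_0/\sqrt r\to\infty$ and $h\varsigma\lesssim\sqrt{h(1-u)}$. For $j=k_0+O(\varsigma)$ we have $j/k_0\to1$. By Proposition 4.2, both $F_{kk}$ and the prefactor in (5.1) vary by a factor $1+o(1)$ in this range. Hence
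$$
P(j,r)\sim P(k_1,r)\exp\big(-(j-k_0)^2/(2\varsigma^2)\big).
$$

**Tails.** Put $x=j/k_1$. By (2.3),
$$
\Lambda(j,r)\le\Lambda(k_1,r)+(j-k_1)\Lambda_k(k_1,r)-r\,\omega(x).
$$
By (5.2), $k_1F_k(k_1,r)=O(1)$ and $k_1h^{2/3}/(1-u)\lesssim r^{1/3}$. Lemma 2.2 and (4.5) therefore give, for every $1\le j\le n$,
$$
\frac{P(j,r)}{P(k_1,r)}\lesssim\frac{1+r\mathbf 1_{x<1/2}}x\exp\big(-r\,\omega(x)+O(r^{1/3}|x-1|)\big).
$$
As $x^{-1}e^{-\omega(x)}\le e$, the terms with $x<1/2$ sum to $O(k_1re^{-\gamma r})=o(\varsigma)$. For $x\ge1/2$ the bound is $O(e^{-\gamma|j-k_1|/\varsigma})$. Dominated convergence completes the proof. ∎

*Remark 5.2.* For $\lambda>1$, the two regimes meet at $\kappa=\lambda-2+e^{1-\lambda}$. As $\lambda\to1$, this is asymptotically one eighth of the typical value $4(\lambda-1)^2$. Above this size the coefficient is governed by a saddle point, and below it by the first zero of $\Phi$. The function $\psi$ describes the crossover.

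## 6. Asymptotics of the largest strong component

### 6.1. Removing the constraint on the other components

A strongly connected vertex set $\mathcal K$ is a strong component exactly when no outside vertex reachable from $\mathcal K$ sends an arc to $\mathcal K$. Coulson [1] used this criterion in a first moment bound. We evaluate that first moment asymptotically.

Let $\rho_j$ be the probability that all vertices of $D(k+j,p)$ are reachable from the first $k$. The expected number of strong components of size $k$ and excess $r$ is $s_{k,r}W_k^{\rm all}$, where
$$
W_k^{\rm all}=n!\,w^kq^{k(k-1)}\sum_{j=0}^N\frac{q^{(k+j)(N-j)+kj}\,\rho_j}{j!\,(N-j)!}.\tag{6.1}
$$
Here $j$ counts the outside vertices reachable from $\mathcal K$.

**Proposition 6.1.** Suppose that regime (I) holds, that $k/n^{1/3}\to\infty$, and that $\lambda\ge1-O(n^{-1/3})$.

(a) $W_k^{\rm all}\sim W_k$.

(b) Given that a fixed $k$-set is a strong component, the number $n'$ of vertices not reachable from it satisfies $n'h=t+o_{\mathbb P}(1-t)$.

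(c) $\mathbb P(L=k,R=r)=(1+o(1))P(k,r)$, uniformly for $r\ge1$.

*Proof.* Clearly $W_k^{\rm all}\ge W_k$, so for (a) we need only an upper bound.

**A ballot bound.** Put $M=k+j$. Explore from the first $k$ vertices, processing one vertex at a time. As in van der Hofstad and Spencer [6], give the other $j$ vertices independent geometric discovery times. All of them are reached exactly when all times are at most $M$ and, for each $1\le i\le M$, fewer than $i$ times lie among the last $i$ values of $[M]$.

Conditioned to lie in $[M]$, a time takes each value with probability at least $\alpha=w/(e^{Mh}-1)$. So it can be generated by a mixture that makes it uniform with probability $M\alpha$. Discard the times that are not uniform. By the ballot theorem [20], $b<M$ uniform times satisfy the condition with probability $1-b/M$. Averaging over $b$ gives $\rho_j\le(1-q^M)^j(1-j\alpha)$.

Put
$$
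x=jh,\qquad z=\lambda-\kappa-x,\qquad v=\frac x{e^{\kappa+x}-1},\qquad\bar v=x+v,\qquad b_j=\frac{(j/e)^j}{j!}.
$$
Since $w\ge h$, the $j$th term of (6.1) is at most
$$
(1+o(1))\sqrt{2\pi\lambda/h}\;e^{3\kappa/2}\,b_jb_{N-j}(1-v)\,e^{J(x)/h},\tag{6.2}
$$
where
$$
J(x)=\lambda\log\lambda-\kappa-\kappa^2-x\log\bar v-z\log z-(\kappa+x)z-\kappa x.
$$

**The exponent.** Direct calculation gives
$$
J'=\omega(\bar v)-\omega(z),\qquad\bar v'=\bar v(1-v)/x>0,\qquad\omega(v)=\omega(\bar v)+\kappa.
$$
At $x_0=t-u$ we have $z=\bar v=t$ and $v=u$, and
$$
J(x_0)-G(\kappa)=\tfrac12\big((\lambda-2t)^2-(\kappa-u)^2\big)=0.
$$
Since $v<1$ and $\omega(v)\ge\kappa=\omega(\bar u)$, we have $v\le\bar u\le u+1-t$.

Let $\ell$ be the logarithmic mean of $z$ and $\bar v$. Then $J'=(z-\bar v)(1/\ell-1)$, and $\ell\le(z+\bar v)/2=t-(u-v)/2$. Thus
$$
1/\ell-1\ge1-t+(u-v)/2\ge(1-t)/2.
$$
The difference $z-\bar v=2(x_0-x)+u-v$ has the sign of $x_0-x$. Its absolute value is at least $|x_0-x|$, because $\bar v$ increases. Consequently
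$$
J(x)\le J(x_0)-\tfrac14(1-t)(x-x_0)^2,\tag{6.3}
$$
$$
J'(x)\ge\tfrac12(u-v)^2\qquad\text{if }x\le x_0\text{ and }v\le u.\tag{6.4}
$$
We also record the elementary bounds
$$
\frac\kappa{\kappa+x}\le1-v\le\frac\kappa{\kappa+x}+\frac{\kappa+x}2.\tag{6.5}
$$

**Central part.** The hypothesis on $\lambda$ gives $x_0=t(1-e^{t-\lambda})\gtrsim1-t$. Hence $x_0\asymp1-u$ and $\kappa\asymp x_0^2$. Put $\sigma_*=\sqrt{h/(1-t)}$, which is $o(1-t)$. Fix a small $\epsilon>0$ and consider the terms with $x\ge\epsilon x_0$ and $z\ge t/2$.

By (6.5), $1-v\lesssim x$ in this range. So $\bar v'=O(1)$, and $b_jb_{N-j}(1-v)$ is $O(\sqrt{x/x_0})$ times its value near $x_0$. For $x=x_0+O(\sigma_*)$ we have
$$
J''(x)\sim-\frac{(1-t)\Delta}{tx_0},\qquad b_jb_{N-j}(1-v)\sim\frac{h(1-u)}{2\pi\sqrt{tx_0}}.
$$
Laplace's method applies, with domination provided by (6.3). The sum of (6.2) over this range is
$$
(1+o(1))\frac{\sqrt\lambda\,(1-u)}{\sqrt{(1-t)\Delta}}\,e^{3\kappa/2+G(\kappa)/h}\sim W_k.
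$$

**Tails.** By (6.3), terms with $|x-x_0|\ge\gamma$ lose a factor $e^{-\gamma n^{2/3}}$, which outweighs the polynomial prefactors. This handles $z<t/2$. It also handles $x<\epsilon x_0$ if $x_0$ is bounded away from zero.

It remains to treat $x<\epsilon x_0$ when $x_0\to0$. For small $\epsilon$, (6.5) shows that $u-v\ge\kappa/(4(\kappa+x))$ throughout $[x,2x+\kappa]\subset[0,x_0]$. By (6.4),
$$
J(x_0)-J(x)\ge\frac{\kappa^2}{32(\kappa+x)}.
$$
Terms with $x\le\kappa$ thus lose a factor $e^{-k/64}$ and are negligible. Relative to the central term, a term with $\kappa<x<\epsilon x_0$ is
$$
\lesssim(x_0/x)^{3/2}\exp\big(-\gamma x_0^4/(hx)\big)\lesssim\exp(-\gamma x_0^3/h).
$$
There are at most $x_0/h$ such terms, while the central part has effective width $\sigma_*/h$. They are negligible because $x_0^3/h\to\infty$ and $x_0/\sigma_*\lesssim(x_0^3/h)^{1/2}$.

This proves (a). It also shows that (6.1) is carried by $x=x_0+O(\sigma_*)$, which proves (b).

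**The largest component.** We have $\mathbb P(L=k,R=r)\le s_{k,r}W_k^{\rm all}$. Conversely, on $\mathcal E(k,r)$ the complex component is the unique largest one unless some cycle component has length at least $k$. By (2.1), Lemma 3.1 and (4.6), this has conditional probability
$$
\lesssim\sum_{\ell\ge k}e^{-\ell(1-t)/2}/\ell.
$$
The sum tends to zero because $k(1-t)\to\infty$. This proves (c). ∎

### 6.2. The supercritical phase

Let $\varepsilon=\lambda-1>0$, and let $\theta>0$ solve $\theta=1-e^{-\lambda\theta}$. Put $k_*=n\theta^2$ and $r_*=n\varepsilon\theta^2$. At $(k_*,r_*)$ the parameters are
$$
c=\lambda,\quad\eta=\lambda\theta,\quad t=\tau=\lambda(1-\theta),\quad u=\lambda(1-\theta)^2,\quad\kappa=\lambda\theta^2,\quad A=\frac{2\lambda-1-t}{\lambda(1-t)}.
$$
With these values, define
$$
\Sigma=\frac{k_*\Delta}{1-t}\begin{pmatrix}\dfrac{1+t}{\lambda(1-t)}&A\\[2mm]A&\varepsilon A+\dfrac{\kappa(1+t)}\Delta\end{pmatrix}.
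$$
Let $f$ be the normal density with mean $(k_*,r_*)$ and covariance matrix $\Sigma$.

**Theorem 6.2.** Suppose that $\varepsilon^3n\to\infty$ and $\varepsilon=O(1)$. Uniformly for $k=k_*+O(\sqrt{\varepsilon n})$ and $r=r_*+O(\sqrt{\varepsilon^3n})$,
$$
\mathbb P(L=k,R=r)\sim P(k,r)\sim f(k,r).
$$
Moreover, $\sum_{k,r}|\mathbb P(L=k,R=r)-f(k,r)|\to0$. If $\varepsilon\to0$, then (1.1) holds.

*Proof.* Each of $\eta$, $1-t$, $1-u$ and $\Delta$ is of order $\varepsilon$. So regime (I) holds, and Proposition 6.1 applies throughout the stated range.

At $(k_*,r_*)$ we have $u=\tau e^{-\eta}$ and $mh=\eta^2$, so $\nabla F=0$. Substitution gives
$$
h(\Lambda+r_*\log h)=-\eta^2+\kappa(1-\log\lambda+2\eta)=-G(\kappa),
$$
so $F=0$ there as well. By (2.2) and Lemma 4.1(b),
$$
-k_*\nabla^2F=\begin{pmatrix}\varepsilon A+\kappa(1+t)/\Delta&-A\\-A&(1+t)/(\lambda(1-t))\end{pmatrix}.
$$
Using $\kappa=(\lambda-t)^2/\lambda$ and $\Delta=t(2\lambda-t-t^2)/\lambda$, we find that its determinant is
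$$
\frac{(1+t)^2(\lambda-t)^2-t(2\lambda-1-t)(2\lambda-t-t^2)}{\lambda^2(1-t)\Delta}=\frac{1-t}\Delta.
$$
Thus $-\nabla^2F=\Sigma^{-1}$, and this matrix is positive definite. Since $(3k_*+r_*)h/2=\eta^2/c+\eta^2/2$, the prefactor in (5.1) equals
$$
\frac1{2\pi k_*}\sqrt{\frac{1-t}\Delta}=\frac1{2\pi\sqrt{\det\Sigma}}.
$$

In the stated range, $k/k_*\to1$, $r/r_*\to1$, and $\kappa$ changes by $O(\sqrt{h\varepsilon})$. By Proposition 4.2, the prefactor and each entry of the Hessian change by a factor $1+o(1)$. After the coordinates are rescaled by $\sqrt{\varepsilon n}$ and $\sqrt{\varepsilon^3n}$, the Hessian is bounded and its determinant is bounded away from zero. Taylor's formula now gives $P(k,r)\sim f(k,r)$.

Both scales tend to infinity. So the sum of $f$ over a sufficiently large such range is arbitrarily close to $1$, and its sum outside is arbitrarily small. This proves the $\ell^1$ statement.

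As $\varepsilon\to0$, we have $\theta\sim2\varepsilon$, $1-t\sim\varepsilon$, $\Delta\sim5\varepsilon$ and $A\to3$. This gives (1.1), since replacing $\lambda$ by $np$ moves the centre by only $O(1)$. ∎

*Remark 6.3.* The small-$\varepsilon$ covariance matrix in the arXiv version of [15, Section 1.5] has the same entries $40$ and $60$, but $272/3$ in place of $92$. Our value can be checked separately. Given its size, the component has excess $r$ with probability proportional to $s_{k,r}$. By (2.2), the conditional variance is asymptotically $r_*/2\sim2\varepsilon^3n$. The last entry must therefore be $60^2/40+2=92$.

### 6.3. The conjecture of Pittel and Poole

Let $D(n,M)$ be the uniform digraph with $n$ vertices and $M$ arcs.

**Theorem 6.4.** Suppose that $\varepsilon\to0$ and $\varepsilon^3n\to\infty$. The $(1,1)$-core of $D(n,p)$ has size $L+O_{\mathbb P}(1/\varepsilon)$ and excess $R+O_{\mathbb P}(1)$. The size and excess of the core satisfy (1.1), both in $D(n,p)$ and in $D(n,M)$ with $M/n$ in place of $np$.

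*Proof.* By Proposition 6.1(a) and Theorem 6.2, it suffices to prove the first assertion conditionally on a fixed set $\mathcal K$ of size $k=k_*+O(\sqrt{\varepsilon n})$ being a strong component.

Let $V'$ be the set of vertices not reachable from $\mathcal K$, and $V''$ the set of those that cannot reach $\mathcal K$. These two sets cover the complement of $\mathcal K$. Let $X'$ and $X''$ count their core vertices. Using degrees in the core, let $Y'$ be the sum of $d^+(v)-1$ over core vertices of $V'$, and $Y''$ the sum of $d^-(v)-1$ over core vertices of $V''$.

Each core arc not inside $\mathcal K$ has its tail in $V'$ or its head in $V''\setminus V'$. So the core exceeds $\mathcal K$ by at most $X'+X''$ in size and by at most $Y'+Y''$ in excess. The difference in excess is nonnegative, since each additional vertex has an outgoing arc. Reversing all arcs interchanges $(X',Y')$ and $(X'',Y'')$.

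Expose $V'$ and all arcs with tails outside $V'$. This determines the set $\mathcal B$ of core vertices outside $V'$, and $|\mathcal B|\le k+X''$. The remaining arcs are still independent with probability $p$. By Proposition 6.1(b), we may assume that $a=|V'|p\le1-\gamma\varepsilon$.

Walk backwards in the core from a core vertex $v\in V'$. This produces a *lollipop* inside $V'$: a cycle of length $\ell$, together with a path of length $j\ge0$ from the cycle to $v$. The expected number of lollipops with these lengths is at most $a^{\ell+j}$.

From any unused core arc leaving $v$, walk forwards in the core until reaching $\mathcal B$ or a vertex already used. Call this an *exit path*. Adding an exit path with $i$ new vertices multiplies the expected count by at most $a^ip(|\mathcal B|+s)$, where $s$ is the total number of vertices used.

Every vertex counted by $X'$ gives a lollipop with $j=0$, or a lollipop with one exit path. Every unit counted by $Y'$ gives a distinct configuration of one of two kinds: a lollipop with $j=0$ and one exit path, or a lollipop with two exit paths. Put $\xi=p(|\mathcal B|+1/\varepsilon)$. Summing the geometric series bounds the conditional expectations:
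$$
\mathbb EX'\lesssim\varepsilon^{-1}+\varepsilon^{-3}\xi,\qquad\mathbb EY'\lesssim\varepsilon^{-2}\xi+\varepsilon^{-4}\xi^2.
$$
We have $k\asymp\varepsilon^2n$ and $\varepsilon^{-3}p\to0$. Markov's inequality therefore gives $X'\le O_{\mathbb P}(1/\varepsilon)+o_{\mathbb P}(1)X''$. The symmetric inequality also holds, so $X'+X''=O_{\mathbb P}(1/\varepsilon)$. It follows that $\xi=O_{\mathbb P}(\varepsilon^2)$, and hence $Y'+Y''=O_{\mathbb P}(1)$. Both errors are negligible on the scales of (1.1).

The size and excess of the core do not decrease when arcs are added. With probability tending to one, $D(n,M)$ can be coupled between $D(n,p_-)$ and $D(n,p_+)$, where $np_\pm=M/n\pm\varepsilon^{-1/4}n^{-1/2}$. The two coordinates of the centre move by $O(\varepsilon^{3/4}\sqrt n)$ and $O(\varepsilon^{7/4}\sqrt n)$, which are again negligible. The result for $D(n,M)$ follows. ∎

### 6.4. The critical window

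Put
$$
I_\mu(x)=\Big(\frac{4\sqrt6}9-1\Big)x^{3/2}-\frac{\mu x}3+\frac{\sqrt6}9\mu^2x^{1/2}+\frac{2\mu^3}{27}.
$$

**Theorem 6.5.** Let $np=1+\mu n^{-1/3}$ with $\mu$ fixed. If $x\to\infty$ and $x=o(n^{1/6})$, then
$$
\mathbb P\big(L=\lceil xn^{1/3}\rceil\big)\sim\frac{n^{-1/3}x^{-1/4}}{3\sqrt{6\pi}}\,e^{-I_\mu(x)},\qquad\mathbb P\big(L\ge xn^{1/3}\big)\sim\frac{2x^{-3/4}}{(4\sqrt6-9)\sqrt{6\pi}}\,e^{-I_\mu(x)}.
$$

*Proof.* Let $k/n^{1/3}\to\infty$ and $k\le\gamma_0n$, where $\gamma_0$ is a small constant. Then $\varepsilon=\lambda-1=o(\sqrt\kappa)$ and $-d\asymp\sqrt\kappa$. So Proposition 6.1 applies.

**Summing over the excess.** The function $\Lambda(k,r)+r\log h$ is largest at the point $r_0$ where $mh=\eta^2$, that is, where $\kappa=\eta(1-e^{-\eta})$. There $r_0\asymp k\sqrt\kappa\to\infty$, and the maximum is
$$
k(1-\tau-\log\tau)=k\sqrt\kappa+O(k\kappa).
$$
By (2.3), the value at $r$ is smaller by at least $\frac12(r\log(r/r_0)-r+r_0)$. Together with Lemma 2.2(b), this provides domination for Laplace's method. Thus
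$$
\sum_{r\ge0}s_{k,r}\sim\frac\chi k\sqrt{\frac{2\pi m(1-\tau)}{1+\tau}}\;e^{r_0h/2+k(1-\tau-\log\tau)}.
$$
The term $r=0$ is negligible, so $\mathbb P(L=k)\sim W_k\sum_rs_{k,r}$.

**Expanding $G$.** Put $a=1-t$ and $b=1-u$, both of order $\sqrt\kappa$. Lemma 4.1 gives $b=2a+\varepsilon-\kappa$ and $b^2-a^2=2\kappa+O(\kappa^{3/2})$. Hence $3a+2\varepsilon=\sqrt{6\kappa+\varepsilon^2}+O(\kappa)$. Substituting $\log y_*=-1-\omega(t)$ and $\kappa=\omega(u)-\omega(t)$ in the definition of $G$ gives
$$
\begin{aligned}
G(\kappa)&=-\frac{\varepsilon^3}6+\frac{2a^3-b^3}3+\frac{\varepsilon a^2}2+O(\kappa^2)\\
&=-\frac2{27}(6\kappa+\varepsilon^2)^{3/2}+\frac{\varepsilon\kappa}3-\frac{2\varepsilon^3}{27}+O(\kappa^2).
\end{aligned}
$$
Up to factors $1+o(1)+O(\sqrt\kappa)$, we have $\mathcal A=2/\sqrt3$, $\chi=1/(6\pi)$ and $m(1-\tau)/(1+\tau)=k\sqrt\kappa/4$. With $x_k=kn^{-1/3}$, we conclude that
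$$
\mathbb P(L=k)=\frac{n^{-1/3}x_k^{-1/4}}{3\sqrt{6\pi}}\exp\big(-I_\mu(x_k)+O(k^2/n)+o(1)\big).\tag{6.6}
$$
This proves the first formula.

**Summing over the size.** For $x\le x_k\le2x$, the error in (6.6) is $o(1)$. Since $I_\mu'(x)\sim\frac16(4\sqrt6-9)\sqrt x$, these terms sum to the claimed tail.

For $2xn^{1/3}<k\le\gamma_0n$, the error is at most $I_\mu(x_k)/10$ if $\gamma_0$ is small enough. These terms are negligible.

Finally, $L>\gamma_0n$ requires the exploration from some vertex to survive $j=\lfloor\gamma_0n\rfloor$ steps. This has probability at most $n\,\mathbb P(\operatorname{Bin}(n-1,1-q^j)\ge j)\le e^{-\gamma n}$, which is also negligible. ∎

For fixed $r$ and $\mu$, the limit $\Pi_r(\mu)=\lim_nP(r)$ exists by [2, Theorem 7.6]. It is a constant multiple of the Airy integral denoted $\mathcal I(3r-1,\mu)$ there. Section 9 of [2] asks whether the centred curves $\mathcal I(j,\cdot)$ become Gaussian as $j$ grows. We prove this for $j=3r-1$, the indices that give these limiting probabilities.

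**Corollary 6.6.** Let $\mu_r=(r/4)^{1/3}$. As $r\to\infty$, locally uniformly in $x$,
$$
\sqrt{46\pi r}\;\Pi_r\Big(\mu_r+\frac x6\sqrt{\frac{23}{\mu_r}}\Big)\longrightarrow e^{-x^2/2}.
$$

*Proof.* Let $\mu$ be the displayed argument, with $x$ bounded. For each $r$, choose $n$ so large that $|P(r)-\Pi_r(\mu)|<1/r$, $|r_*-4\mu^3|<1$ and $\varepsilon<1/r$. Then the last entry of $\Sigma$ is asymptotic to $23r$, and $r_*-r=(x+o(1))\sqrt{23r}$.

The Hessian estimates in the proof of Theorem 6.2 give $k_0=k_*+O(\sqrt{\varepsilon n})$ and $\varsigma\asymp\sqrt{\varepsilon n}$. By Theorem 5.1(b), the sum defining $P(r)$ is carried by the range of Theorem 6.2. Summing $f(k,r)$ over $k$ gives the claim. ∎

## 7. Discussion and open problems

We have treated simple digraphs with $2$-cycles allowed and $np$ bounded. Extending Theorem 5.1 to the strict digraphs and multidigraphs of [2] requires the corresponding versions of Lemma 2.2. For strict digraphs, the proof of Lemma 3.1 does not apply as it stands.

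In regime (II), Theorem 5.1 concerns a unique complex component. We have not determined the probability that the largest component has such a size when other complex components are allowed. This is what remains for a full description of the lower tail of the strong giant.

For $D(n,M)$ we obtained only a central limit theorem, for the core. A local theorem in that model would require a second coefficient extraction, in the variable marking arcs.
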